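\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title[The best constant in the von Bahr--Esseen inequality]
{The best constant in the von Bahr--Esseen inequality for independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\in(1,2)$, and let $S$ be the sum of independent random variables
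$X_1,\dots,X_n$. It is shown that $\E|S-\E S|^p\le C_p\sum_i\E|X_i|^p$, where
$C_p=\max_{\la>0}\E|\Pi_\la-\la|^p/\la$ and $\Pi_\la$ is Poisson with mean $\la$.
The factor $C_p$ cannot be decreased, even for identically distributed zero-mean
summands. This determines the best constant in the inequality of von Bahr and
Esseen (1965) for independent summands; it is strictly smaller than the constant
known from the martingale case. The first variation of the extremal problem is
shown to lie in a cone of generalized multiply monotone functions with a power
gauge, which forces the extremal L\'evy measure to be a single atom. Sharp bounds
for Poisson integrals, for Hilbert-space-valued sums, and for H\'ajek projections
follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

In limit theorems and in statistics, sums of random variables (r.v.'s) with
possibly infinite variances are commonly controlled by the inequality
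\begin{equation}\label{eq:vBE}
 \E|X_1+\dots+X_n|^p\le K\sum_{i=1}^n\E|X_i|^p,
\end{equation}
where the $X_i$'s are independent and zero-mean and, as everywhere below,
$1<p<2$; see e.g.\ \cite{DFM} for a recent use. Von Bahr and Esseen \cite{vBE}
proved \eqref{eq:vBE} with $K=2$. One may take $K=1$ for symmetric summands, and
also at the endpoints $p=1$ and $p=2$, but not in general. To our knowledge, the
least $K$ for which \eqref{eq:vBE} holds for all $n$ has not been known for any
$p\in(1,2)$.

The best available value, due to Pinelis \cite{P-vBE}, is
\begin{equation}\label{eq:M}
 M_p:=\max_{0\le t\le1}\big[(1-t)^p-t^p+pt^{p-1}\big].
\end{equation}
It comes from a martingale argument, which allows each summand to meet the least
favorable value of the preceding sum. Independent summands cannot adapt in this
way, so one may expect a smaller constant.

For large exponents, exact bounds are obtained by replacing the law of the sum by
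the accompanying compound Poisson law \cite{prokhorov,utev,IS,P-Ros}. For $p<2$
this replacement may decrease the $p$th moment. Indeed, if $X=\pm1$ with equal
probabilities and $T$ has the accompanying law, then $\E T^2=1$ and $|T|$ is not
constant, whence $\E|T|^p<1=\E|X|^p$. Nevertheless, the answer turns out to be
Poissonian. Let $\Pi_\la$ denote a Poisson r.v.\ with mean $\la$, and put
\begin{equation}\label{eq:C}
 C:=C_p:=\sup_{\la>0}\frac{\E|\Pi_\la-\la|^p}{\la}.
\end{equation}
We shall prove that \emph{the least constant in \eqref{eq:vBE} is $C_p$}. In fact,
the summands need not be centered on the right-hand side:
\begin{equation}\label{eq:main-intro}
 \E\Big|\sum_{i=1}^n(X_i-\E X_i)\Big|^p\le C_p\sum_{i=1}^n\E|X_i|^p
\end{equation}
for any independent $X_i$'s with finite $p$th moments. For instance,
$C_{3/2}\approx1.188$, whereas $M_{3/2}\approx1.307$.

The last step of the proof can be stated in the terms of \cite{P-cones}. There, higher-order
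monotonicity is defined by derivatives taken relative to gauge functions, and each
function in the resulting cone is resolved into a generalized polynomial and a
mixture of extreme rays. With the gauge $x^{p-2}$, the cost $x^p$ in
\eqref{eq:main-intro} becomes a generalized polynomial. The effect of adding a
rare jump of size $x$ to a zero-mean r.v.\ $V\ge-a$ is then described, for $x>a$,
by a function in such a cone. It follows that at most one jump size exceeding $a$
can be optimal.

To apply this, one has to show that an extremal sum is infinitely divisible, that
its jumps all have the same sign, and that they all exceed the compensating drift
in absolute value. The first property is obtained by maximizing over the summands
and a L\'evy measure together. The other two come from a pairing inequality for
compound Poisson laws.

Section~\ref{cone} describes the cone. Sections~\ref{kernels} and~\ref{ID} contain
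the estimates needed to bring the problem within its reach. The main result,
Theorem~\ref{th:main}, is proved in Section~\ref{best}; earlier work is discussed
further in Subsection~\ref{relations}. Applications are given in
Section~\ref{appls}. Throughout,
\[
 \de:=p-1,\qquad \ep:=2-p=1-\de,\qquad \varphi(u):=|u|^{\de}\operatorname{sign}u .
\]

\section{A cone of generalized multiply monotone functions with a power gauge}
\label{cone}

Take $a>0$ and let $I:=(a,\infty)$. For the gauge functions $w_0=w_1=1$ and
$w_2(x)=x^{-\ep}$, the second gauged derivative of $f\in C^2(I)$ in the sense of
\cite{P-cones} is
\[
 Lf(x):=x^{\ep}f''(x).
\]
Such a function $f$ belongs to the cone $\F_+^{3:2}$ of \cite{P-cones} if and only
if $Lf$ is nondecreasing. The generalized polynomials of degree $\le2$, for which
$Lf$ is constant, are the linear combinations of $1$, $x$, and $x^p$. Modulo these,
the cone is generated by the functions
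\[
 e_t(x):=\int_t^{x\vee t}(x-u)u^{-\ep}\,\d u,\qquad t\in I.
\]
More precisely, if $Lf$ is nondecreasing and $a<z\le x$, then
\begin{equation}\label{eq:taylor}
 f(x)=f(z)+f'(z)(x-z)+Lf(z)\,e_z(x)+\int_z^x e_t(x)\,\d Lf(t).
\end{equation}
This is a special case of the generalized Taylor expansion in \cite{P-cones}. To
check it directly, substitute $f''(u)=u^{-\ep}\big(Lf(z)+\int_z^u\d Lf\big)$ into
the usual Taylor formula and apply the Fubini theorem.

\begin{proposition}\label{prop:cone}
Let $V$ be a nondegenerate r.v.\ with $V\ge-a$, $\E V=0$, and $\E|V|^p<\infty$.
Let $Q$ be a linear combination of $1,x,x^p$, and put
\[
 f(x):=Q(x)-\E|V+x|^p\quad\text{for }x\in I.
\]
\begin{enumerate}
\item[(I)] The function $Lf$ is strictly increasing, so that $f\in\F_+^{3:2}$.
\item[(II)] If $f\ge0$ on an interval $(a,R]$, then $f$ has at most one zero there.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
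By dominated convergence, $f\in C^2(I)$ and
\[
 Lf(x)=LQ-p\de\,\chi(1/x),\quad\text{where}\quad
 \chi(\theta):=\E(1+\theta V)^{-\ep}.
\]
The function $\chi$ is strictly convex on $[0,1/a)$, and $\chi\ge1=\chi(0)$ by
Jensen's inequality. So $\chi$ is strictly increasing, which proves (I).

Suppose that $f(z)=f(x)=0$ with $a<z<x\le R$. Then $z$ is an interior point of
minimum, whence $f'(z)=0$ and $Lf(z)\ge0$. By (I), the integral in
\eqref{eq:taylor} is positive. Thus $f(x)>0$, a contradiction.
\end{proof}

\section{Two kernels associated with the power function}\label{kernels}

For real $u$, let
\begin{align}
 g(u)&:=\varphi(u+1)-\varphi(u)=\de\int_0^1|u+s|^{-\ep}\,\d s,\label{eq:g}\\
 h(u)&:=|u+1|^p-|u|^p-p\varphi(u)=p\de\int_0^1(1-s)|u+s|^{-\ep}\,\d s.\label{eq:h}
\end{align}
The role of $h$ is explained by the identity
\begin{equation}\label{eq:scale}
 |v+x|^p-|v|^p-px\varphi(v)=|x|^p\,h(v/x)\qquad(x\ne0).
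\end{equation}

\subsection{The kernels: shape properties}

By \eqref{eq:g} and \eqref{eq:h}, both kernels are positive and continuous, tend
to $0$ at $\pm\infty$, and equal $1$ at $0$. On $[0,\infty)$ they are decreasing
and log-convex, being mixtures of such functions. On $(-\infty,-1]$ the function
$h$ increases, up to $h(-1)=\de$. In particular,
\begin{equation}\label{eq:h<1}
 h\le1\quad\text{outside }(-1,0),
\end{equation}
and $\max h=M_p$. Since $\varphi'$ is even and decreasing on $(0,\infty)$, one has
$g\le g(-1/2)=2^\ep$. For $t\in[0,1]$,
\begin{equation}\label{eq:neg}
\begin{aligned}
 g(-t)&=t^\de+(1-t)^\de\ge1,\\
 h(-t)&=(1-t)^p-t^p+pt^\de=(1-t)g(-t)+\de t^\de ,
\end{aligned}
\end{equation}
and $g(-t)$ increases in $t\in[0,1/2]$.

\begin{lemma}\label{lem:shape}\
\begin{enumerate}
\item[(i)] The function $t\mapsto h(-t)$ is concave on $[0,1/2]$ and decreasing on
$[1/4,1]$. Also, $M_p\le g(-1/4)$.
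\item[(ii)] If $|u-v|\ge1$, then $h(u)+h(v)\le2$.
\item[(iii)] $h(u+1)\ge\de^3h(u)$ for all real $u$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
(i) The derivative of $h(-t)$ is $p\,(\de t^{-\ep}-g(-t))$, which decreases on
$(0,1/2]$. It is negative whenever $t+t^\ep(1-t)^\de>\de$. The left-hand side of
the latter inequality is concave in $t$, equals $1$ at $t=1$, and at $t=1/4$ equals
\[
 \tfrac14+\tfrac34\,3^{-\ep}\ge1-\tfrac34\,\ep\ln3>\de .
\]
So the derivative is negative on $[1/4,1]$. Since it tends to $\infty$ as
$t\downarrow0$, the maximum $M_p$ is attained at a point $s\in(0,1/4)$ where
$\de s^{-\ep}=g(-s)$. By \eqref{eq:neg}, $M_p=h(-s)=g(-s)\le g(-1/4)$.

(ii) Write $h(u)=p\int_0^1\big(\int_u^{u+s}\varphi'\big)\d s$. For $s\le1$, the
intervals $(u,u+s)$ and $(v,v+s)$ are disjoint. The integral of $\varphi'$ over
their union is therefore at most $\int_{-s}^s\varphi'=2s^\de$. It remains to note
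that $p\int_0^1s^\de\d s=1$.

(iii) By (i), $h\ge h(-1)$ on $[-1,0]$, and so $h(u+1)\ge h(u)$ for $u\le-1$. For
$u\in[-1,0]$ one has $h(u+1)\ge h(1)$ and $h(u)\le M_p\le2^\ep$. For $u\ge0$,
log-convexity gives $h(u+1)/h(u)\ge h(1)$. Thus it suffices to show that
$2^{-\ep}h(1)\ge\de^3$. Let $B$ be a r.v.\ with density $2(1-s)$ on $[0,1]$, so
that $\E B=1/3$ and
\begin{equation}\label{eq:beta}
 h(u)=\tfrac p2\,\de\,\E|u+B|^{-\ep}.
\end{equation}
By Jensen's inequality, $2^{-\ep}h(1)\ge\frac p2\,\de\,(3/8)^\ep$. Finally,
$p/2\ge\de$ and $(3/8)^\ep\ge e^{-\ep}\ge\de$.
\end{proof}

\subsection{The kernels: bounds at particular points}

\begin{lemma}\label{lem:points}
One has
\begin{gather}
 M_p\le1+\tfrac47\ep+\tfrac37\ep^2,\label{eq:M<}\\
 h(-\tfrac14)\ge1+\tfrac\ep2,\qquad h(-\tfrac12)\le1+\tfrac\ep5,\qquad
 h(\tfrac12)\le1-\ep.\label{eq:points}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:points}]
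The function $g(-1/4)=\frac14\,4^\ep+\frac34\,(4/3)^\ep$ is a power series in
$\ep$ with nonnegative coefficients. Its values at $\ep=0$ and $\ep=1$ are $1$ and
$2$, and its linear coefficient is
\begin{equation}\label{eq:gamma}
 \gamma:=\ln4-\tfrac34\ln3=0.5623\ldots<\tfrac47 .
\end{equation}
Hence $g(-1/4)\le1+\gamma\ep+(1-\gamma)\ep^2$, and \eqref{eq:M<} follows by
Lemma~\ref{lem:shape}(i).

Next, let
\[
 F(\ep):=h(-\tfrac14)-1-\tfrac\ep2
 =\tfrac9{16}\,(\tfrac43)^\ep+\tfrac{7-4\ep}{16}\,4^\ep-1-\tfrac\ep2 .
\]
Then $F(0)=F(1)=0$ and
$F'(0)=\frac9{16}\ln\frac43+\frac7{16}\ln4-\frac34=0.018\ldots>0$. On $[0,1]$,
\[
 16\cdot4^{-\ep}F'''(\ep)\le9\ln^3\tfrac43+(7\ln4-12)\ln^24<0 .
\]
So $F(\ep)/\ep=\int_0^1F'(\ep s)\,\d s$ is concave and nonnegative at both
endpoints. Therefore $F\ge0$.

The function $h(-1/2)=(1-\ep/2)2^\ep$ is concave in $\ep\in[0,1]$. At $\ep=0$ it
has value $1$ and slope $\ln2-1/2<1/5$. This gives the second bound in
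\eqref{eq:points}.

Lastly, $\E(1/2+B)^{-1}=3\ln3-2<3/2$. By \eqref{eq:beta} and Jensen's inequality,
\[
 h(\tfrac12)\le\de\,(1-\tfrac\ep2)(\tfrac32)^\ep
 \le\de\,(1-\tfrac\ep2)(1+\tfrac\ep2)\le\de .\qedhere
\]
\end{proof}

\subsection{A lower bound on the Poisson constant}

\begin{lemma}\label{lem:C}
The supremum in \eqref{eq:C} is attained, and
\begin{equation}\label{eq:C>}
 C>1+\tfrac\ep6+\tfrac{\ep^2}4 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:C}]
The identity $\E\Pi_\la\psi(\Pi_\la)=\la\E\psi(\Pi_\la+1)$, applied to
$\psi=\varphi(\cdot-\la)$, yields
\begin{equation}\label{eq:ratio}
 \E|\Pi_\la-\la|^p/\la=\E g(\Pi_\la-\la).
\end{equation}
Take $\la=1/6$ and let $b:=e^{-1/6}$. Given $\Pi_\la\ge1$, the r.v.\ $\Pi_\la-\la$
is positive and has mean $\la/(e^\la-1)<1$. Since $g$ is convex and decreasing on
$[0,\infty)$,
\[
 C\ge b\,g(-\tfrac16)+(1-b)g(1)
 =b\big[\tfrac16\,6^\ep+\tfrac56\,(\tfrac65)^\ep\big]+(1-b)(2^{1-\ep}-1)=:G(\ep).
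\]
Here $G(0)=1$ and, for $\ep\in[0,1]$,
\begin{align*}
 G'(0)&=b\big[\tfrac16\ln6+\tfrac56\ln\tfrac65\big]-2(1-b)\ln2
 =0.1685\ldots>\tfrac16,\\
 G''(\ep)&\ge b\big[\tfrac16\ln^26+\tfrac56\ln^2\tfrac65\big]+(1-b)\ln^22
 =0.55\ldots>\tfrac12 .
\end{align*}
This proves \eqref{eq:C>}. The ratio in \eqref{eq:ratio} is continuous in $\la$,
tends to $1<C$ as $\la\downarrow0$, and is at most $\la^{p/2-1}$. So its supremum
is attained.
\end{proof}

\subsection{An inconsistent system of inequalities}

The next proposition will rule out two-valued summands in an extremal sum.

\begin{proposition}\label{prop:system}
Take any $t\in(0,1/2]$ and let $q:=t^\de/g(-t)$. Then at least one of the
following inequalities fails:
\begin{align}
 C\,g(-t)&\le2^\ep,\label{eq:s1}\\
 C\,h(-t)&\le M_p,\label{eq:s2}\\
 \big(1-(1-\de^3)q\big)\,h(-t)&\le1.\label{eq:s3}
\end{align}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
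Put $\tau:=\de^{2/\ep}$ and $\omega:=\tau^\de$, so that $\tau^\ep=\de^2$ and
$\tau=\de^2\omega$. The logarithmic mean of $\de$ and $1$ lies between their
geometric and arithmetic means; that is,
$2\ep/(1+\de)\le\ln(1/\de)\le\ep/\sqrt\de$. Hence
\begin{equation}\label{eq:omega}
 e^{-2\sqrt\de}\le\omega\le e^{-2\de}\quad\text{and}\quad
 \de\omega=\de^{(1+\de)/\ep}\le e^{-2}.
\end{equation}
In particular, $\tau<1/4$. From \eqref{eq:neg} and the inequality
$(1-t)^p\ge1-pt+\frac{p\de}2t^2$ we get
\begin{equation}\label{eq:phi}
 h(-t)-1\ge t^\de\phi(t),\quad\text{where}\quad
 \phi(t):=p-t-pt^\ep+\tfrac{p\de}2\,t^{1+\ep}.
\end{equation}
The function $\phi$ decreases on $(0,1]$, because
$\frac p2\,\de(1+\ep)=\frac p2(1-\ep^2)\le1$. Substitution gives
\begin{equation}\label{eq:phi(tau)}
 \phi(\tau)=\ep\,(p^2-\de^2\omega\sigma),\quad\text{where}\quad
 \sigma:=1+\de+\de^2+\de^3/2 .
\end{equation}

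\emph{Case 1: $t\in[1/4,1/2]$.} By Jensen's inequality,
$g(-t)\ge g(-1/4)\ge e^{\gamma\ep}$, with $\gamma$ as in \eqref{eq:gamma}. By
\eqref{eq:C>}, $C\ge e^{\ep/6}$. Since $\gamma+1/6>\ln2$, inequality
\eqref{eq:s1} fails.

\emph{Case 2: $t\in[\tau,1/4]$.} One has $\de\sigma\le p^2$, and so
$\de^2\omega\sigma\le e^{-2}p^2$ by \eqref{eq:omega}. The function
$s\mapsto(1+s^2)e^{-s}$ is nonincreasing, whence
$p^2\omega\ge(1+\de)^2e^{-2\sqrt\de}\ge4e^{-2}$. Therefore
\[
 h(-\tau)-1\ge\omega\,\phi(\tau)\ge4e^{-2}(1-e^{-2})\,\ep>\tfrac9{20}\,\ep .
\]
By \eqref{eq:points} and the concavity in Lemma~\ref{lem:shape}(i), it follows
that $h(-t)\ge1+\frac9{20}\ep$. Now \eqref{eq:C>} and \eqref{eq:M<} give
\begin{align*}
 C\,h(-t)-M_p&\ge\ep\big[\big(\tfrac{37}{60}-\tfrac47\big)
 -\big(\tfrac37-\tfrac{13}{40}\big)\ep+\tfrac9{80}\,\ep^2\big]\\
 &\ge\ep\,\big[0.04-0.11\,\ep(1-\ep)\big]>0,
\end{align*}
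so that \eqref{eq:s2} fails.

\emph{Case 3: $t\in(0,\tau]$.} Suppose that \eqref{eq:s3} holds; that is,
$h(-t)-1\le(1-\de^3)\,q\,h(-t)$. By \eqref{eq:neg}, $q\le t^\de$ and
\[
 q\,h(-t)=t^\de(1-t+\de q)\le t^\de(1-t+\de t^\de)\le t^\de(1+\ep\de\omega);
\]
the last step uses the fact that $\de t^\de-t$ is maximal at $t=\tau$. In view of
\eqref{eq:phi}, we obtain $\phi(\tau)\le\phi(t)\le(1-\de^3)(1+\ep\de\omega)$.
Divide by $\ep$ and use \eqref{eq:phi(tau)}:
\[
 p^2-\de^2\omega\sigma\le1+\de+\de^2+(1-\de^3)\de\omega .
\]
Since $p^2=1+2\de+\de^2$, this means that $1\le\omega\,(1+\de+\de^2+\de^4/2)$.
But $1+\de+\de^2+\de^4/2<e^{2\de}$, which contradicts \eqref{eq:omega}.
\end{proof}

\section{Centered infinitely divisible distributions}\label{ID}

For a measure $\nu$ on $\R\setminus\{0\}$ with $\int|x|^p\nu(\d x)<\infty$, let
$S_\nu$ be a r.v.\ such that
\[
 \E e^{isS_\nu}=\exp\int(e^{isx}-1-isx)\,\nu(\d x),\qquad s\in\R .
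\]
Then $\E S_\nu=0$ and $\E S_\nu^2=\int x^2\nu(\d x)$. If $\nu$ is finite, then
$S_\nu=T_\nu-\int x\,\nu(\d x)$, where $T_\nu$ is compound Poisson with L\'evy
measure $\nu$.

\subsection{The first variation}

\begin{lemma}\label{lem:var}
Let $\nu$ be finite, with bounded support. Let $V$ be independent of the
$S_{\theta\nu}$'s, with $\E|V|^p<\infty$. Then, for $\theta\ge0$,
\[
 \frac{\d}{\d\theta}\E|V+S_{\theta\nu}|^p
 =\int|x|^p\,\E h\Big(\frac{V+S_{\theta\nu}}x\Big)\,\nu(\d x).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $\Lambda$ be the total mass of $\nu$, and let $m:=\int x\,\nu(\d x)$. Then
\[
 \E|V+S_{\theta\nu}|^p=e^{-\theta\Lambda}\sum_{k=0}^\infty\frac{\theta^k}{k!}
 \int\E|V+y-\theta m|^p\,\nu^{*k}(\d y).
\]
The $k$th term and its derivative are $O(A^k/k!)$ for some $A$, locally uniformly
in $\theta$. So we may differentiate termwise. With $W:=V+S_{\theta\nu}$, the
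derivative equals
\[
 \int\E\big[|W+x|^p-|W|^p\big]\,\nu(\d x)-pm\E\varphi(W).
\]
Now apply \eqref{eq:scale}.
\end{proof}

\subsection{Location of the jumps}

\begin{proposition}\label{prop:jumps}
Let $\nu\ne0$ be a finite measure with compact support contained in
$\R\setminus\{0\}$, and suppose that
\begin{equation}\label{eq:contact}
 \E h(S_\nu/x)=C\quad\text{for all }x\in\supp\nu .
\end{equation}
Suppose also that $1\in\supp\nu$ and that $\supp\nu$ does not meet $(-1,1)$. Then
$\supp\nu\subseteq[1,\infty)$ and $m:=\int x\,\nu(\d x)\in(0,1)$.
\end{proposition}

The last assumption is only a normalization, since \eqref{eq:contact} is preserved
when all the jumps are multiplied by a nonzero real number. Write $\bar h:=h-1$.
The proof of Proposition~\ref{prop:jumps} rests on the following pairing
inequality.

\begin{lemma}\label{lem:pair}
Take any real $x\ne0$. Let $\rho$ be a measure of finite total mass $\Lambda$
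concentrated on $\{z\colon|z|\ge|x|\}$, and let $V$ be a r.v.\ independent of
$T_\rho$. Then
\[
 \E\bar h\big((V+T_\rho)/x\big)\le e^{-2\Lambda}\,\E\bar h(V/x).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Assume that $\Lambda>0$. Let $\zeta_1,\zeta_2,\dots$ be independent r.v.'s with
law $\rho/\Lambda$, independent of $V$, and put
\[
 b_k:=\E\bar h\big((V+\zeta_1+\dots+\zeta_k)/x\big).
\]
The $b_k$'s are bounded, and $b_{k-1}+b_k\le0$ by Lemma~\ref{lem:shape}(ii). Let
$P_k:=\P(\Pi_\Lambda=k)$ and $r_k:=\sum_{i\ge k}(-1)^{i-k}P_i$. Then
$P_k=r_k+r_{k+1}$ and $r_0=e^{-2\Lambda}$. For $k\ge1$, Taylor's formula for
$e^{-\Lambda}$ gives
\[
 r_k=e^{-\Lambda}\int_0^\Lambda\frac{(\Lambda-s)^{k-1}}{(k-1)!}\,e^{-s}\,\d s>0 .
\]
Hence
$\sum_{k\ge0}P_kb_k=r_0b_0+\sum_{k\ge1}r_k(b_{k-1}+b_k)\le e^{-2\Lambda}b_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jumps}]
Let $c:=C-1$. Apply Lemma~\ref{lem:pair} with $x=1$, $\rho=\nu$, and $V=-m$. Since
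$\E\bar h(S_\nu)=c>0$, we get $\bar h(-m)>0$. So $m\in(0,1)$ by \eqref{eq:h<1}.

Suppose that $\supp\nu$ contains negative points, and let $-y$ be the largest of
them; then $y\ge1$. Let $\nu_0$ be the restriction of $\nu$ to $[1,y)$. The measure
$\rho:=\nu-\nu_0$ is concentrated on $\{|z|\ge y\}$. Put $V:=T_{\nu_0}-m$ and
$\kappa:=\P(T_{\nu_0}>0)$. Thus $V=-m$ with probability $1-\kappa$, and
$V\ge1-m>0$ otherwise.

Use \eqref{eq:contact} and Lemma~\ref{lem:pair} for $x=1$ and for $x=-y$. As $c>0$,
the factor $e^{-2\Lambda}$ may be dropped, which gives $c\le\E\bar h(V)$ and
$c\le\E\bar h(-V/y)$. Recall that $\bar h$ is nonpositive and decreasing on
$[0,\infty)$. By \eqref{eq:M<}, $\bar h\le\alpha\ep$ everywhere, where
$\alpha:=(4+3\ep)/7\le1$. Consequently,
\begin{equation}\label{eq:two}
 c\le(1-\kappa)\bar h(-m)+\kappa\,\bar h(1-m)\quad\text{and}\quad
 c\le\kappa\alpha\ep .
\end{equation}

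If $m\ge1/2$, then $\bar h(-m)\le\ep/5$ by Lemma~\ref{lem:shape}(i) and
\eqref{eq:points}. So \eqref{eq:two} yields $5c\le(1-\kappa)\ep$ and
$c\le\kappa\ep$. Adding these, we get $6c\le\ep$, contrary to \eqref{eq:C>}.

If $m<1/2$, then $\bar h(1-m)\le-\ep$ by \eqref{eq:points}, and so
$c\le\alpha\ep-\kappa(1+\alpha)\ep$. Eliminating $\kappa$ by means of the second
inequality in \eqref{eq:two}, we find
\[
 \frac c\ep\le\frac{\alpha^2}{2\alpha+1}.
\]
The right-hand side is convex in $\ep$. It equals $16/105<1/6$ at $\ep=0$ and
$1/3<5/12$ at $\ep=1$. Hence it is less than $1/6+\ep/4$, again contrary to
\eqref{eq:C>}.
\end{proof}

\section{The best constant}\label{best}

\subsection{An extremal problem on a compact set}

Fix an integer $n\ge0$ and a real $R>0$. A \emph{configuration} consists of triples
$(x_i,q_i,t_i)\in[-R,R]\times[0,1]^2$ for $i=1,\dots,n$ and a finite nonnegative
measure $\pi$ on $[-R,R]$, whose total mass is denoted by $\|\pi\|$. Given a
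configuration, let $\nu(\d x):=|x|^{-p}\pi(\d x)$ on $\R\setminus\{0\}$. Take
independent r.v.'s $\xi_1,\dots,\xi_n,S_\nu$ with
$\P(\xi_i=1)=q_i=1-\P(\xi_i=0)$, and put
\begin{gather*}
 S:=\sum_{i=1}^nx_i(\xi_i-q_i)+S_\nu,\\
 J:=\E|S|^p-C\Big(\sum_{i=1}^n|x_i|^p\,\E|\xi_i-t_i|^p+\|\pi\|\Big).
\end{gather*}

\begin{proposition}\label{prop:J}
The maximum of $J$ over all configurations equals $0$. In any maximizing
configuration, $x_i(\xi_i-q_i)=0$ almost surely for all $i$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:J}]
\emph{Step 1: existence of a maximizer.} One has
$\E S^2\le nR^2+R^\ep\|\pi\|$. Since $p<2$, it follows that $J\to-\infty$ as
$\|\pi\|\to\infty$. The configurations with $\|\pi\|\le A$ form a compact set,
with the weak topology for $\pi$. The function $(e^{isx}-1-isx)|x|^{-p}$, defined
as $0$ at $x=0$, is continuous in $x$. So the law of $S$ depends continuously on
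the configuration. The bound on $\E S^2$ provides the uniform integrability of
$|S|^p$, and thus $J$ is continuous. Hence the maximum is attained, and it is
nonnegative because the zero configuration gives $J=0$.

Fix any maximizing configuration. Then $\pi(\{0\})=0$, since mass at $0$ does not
affect $S$.

\emph{Step 2: variation of the L\'evy measure.} Let $w(x):=\E h(S/x)$, which is
continuous in $x\ne0$. Add an atom to $\nu$ at the point $x$. By
Lemma~\ref{lem:var} with $\theta=0$,
\begin{equation}\label{eq:w<C}
 w(x)\le C\quad\text{whenever }0<|x|\le R .
\end{equation}
Next, for $\eta>0$, multiply the restriction of $\nu$ to $\{|x|\ge\eta\}$ by
$\theta$. By Lemma~\ref{lem:var} with $\theta=1$,
$\int_{|x|\ge\eta}(w-C)\,\d\pi=0$. Together with \eqref{eq:w<C}, this shows that
\begin{equation}\label{eq:w=C}
 w(x)=C\quad\text{for all nonzero }x\in\supp\pi .
\end{equation}
By dominated convergence, $w(x)\to\P(S=0)<C$ as $x\to0$. So $\supp\pi$ is bounded
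away from $0$, and $\nu$ is finite.

\emph{Step 3: the two-valued summands vanish.} Suppose that $x_i\ne0$ and
$0<q_i<1$ for some $i$, and omit the index $i$. Replacing $(x,q,t)$ by
$(-x,1-q,1-t)$ changes neither $J$ nor the law of $S$. So we may assume that
$q\le1/2$.

The number $t$ minimizes $\E|\xi-t|^p=(1-q)t^p+q(1-t)^p$. Hence
$(1-q)t^\de=q(1-t)^\de$, and therefore
\begin{equation}\label{eq:tq}
 0<t\le\tfrac12,\qquad q=\frac{t^\de}{g(-t)},\qquad
 \E|\xi-t|^p=q(1-q)\,g(-t).
\end{equation}
Let $Y:=S-x(\xi-q)$ and $U:=Y/x-q$. Then $U$ is independent of $\xi$, and
$S/x=U+\xi$. Up to terms not involving $(x,q,t)$, the quantity $J$ equals
\[
 (1-q)\E|Y-qx|^p+q\E|Y+(1-q)x|^p-C|x|^p\big[(1-q)t^p+q(1-t)^p\big].
\]
We are free to shrink $x$, and so $x\,\partial J/\partial x\ge0$. By
\eqref{eq:tq},
\[
 x\,\partial J/\partial x=p|x|^pq(1-q)\big[\E g(U)-Cg(-t)\big].
\]
Thus
\begin{equation}\label{eq:Eg}
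 \E g(U)\ge C\,g(-t).
\end{equation}
Also, $\partial J/\partial q=0$, which reads
\[
 \E h(U)-pq\E g(U)=C\big[(1-t)^p-t^p\big]=C\big[h(-t)-pq\,g(-t)\big].
\]
In view of \eqref{eq:Eg}, this implies
\begin{equation}\label{eq:Eh}
 \E h(U)\ge C\,h(-t).
\end{equation}
Since $g\le2^\ep$ and $h\le M_p$, inequalities \eqref{eq:Eg} and \eqref{eq:Eh}
give \eqref{eq:s1} and \eqref{eq:s2}. Moreover, by \eqref{eq:w<C},
Lemma~\ref{lem:shape}(iii), and \eqref{eq:Eh},
\[
 C\ge w(x)=(1-q)\E h(U)+q\E h(U+1)\ge(1-q+q\de^3)\,C\,h(-t),
\]
which is \eqref{eq:s3}. This contradicts Proposition~\ref{prop:system}. So all the
summands $x_i(\xi_i-q_i)$ vanish, and $S=S_\nu$.

\emph{Step 4: the L\'evy measure has at most one atom and no other mass.} If
$\nu=0$, then $J\le0$. Otherwise, take a point $x_0\in\supp\nu$ of least absolute
value. Divide all the jumps and all the $x_i$'s by $x_0$, and divide $R$ by
$|x_0|$. This multiplies $J$ by a positive factor and preserves \eqref{eq:w<C} and
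\eqref{eq:w=C}. So we may assume that $x_0=1$.

By Proposition~\ref{prop:jumps}, $\supp\nu\subseteq[1,R]$ and $S\ge-m$, where
$0<m<1$. For $x>m$, identity \eqref{eq:scale} gives
\[
 f(x):=x^p\big(C-w(x)\big)=Cx^p+px\E\varphi(S)+\E|S|^p-\E|S+x|^p .
\]
This function has the form considered in Proposition~\ref{prop:cone}, with $V=S$
and $a=m$. It is nonnegative on $(m,R]$ by \eqref{eq:w<C}, and it vanishes on
$\supp\nu$ by \eqref{eq:w=C}. Hence $\supp\nu=\{1\}$. So $S$ is distributed as
$\Pi_\la-\la$ with $\la=\|\pi\|$, and $J\le\E|\Pi_\la-\la|^p-C\la\le0$ by
\eqref{eq:C}.
\end{proof}

\subsection{The inequality}

\begin{theorem}\label{th:main}
Let $p\in(1,2)$. Let $X_1,\dots,X_n,S_\nu$ be independent, with
$\E|X_i|^p<\infty$ for all $i$ and $\int|x|^p\nu(\d x)<\infty$. Then
\begin{equation}\label{eq:main}
 \E\Big|\sum_{i=1}^n(X_i-\E X_i)+S_\nu\Big|^p
 \le C_p\Big(\sum_{i=1}^n\E|X_i|^p+\int|x|^p\,\nu(\d x)\Big).
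\end{equation}
For $\nu=0$, the inequality is strict unless all the $X_i$'s vanish almost surely.
Furthermore, $C_p$ is the least constant $K$ such that \eqref{eq:vBE} holds for all
$n$ and all independent zero-mean $X_i$'s. It remains the least one if the $X_i$'s
are also required to be identically distributed.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose first that $\nu$ has bounded support and each $X_i$ takes at most two
values. Constant $X_i$'s may be discarded. Each of the others can be written as
$X_i=x_i(\xi_i-t_i)$ with a real $t_i$, and then $X_i-\E X_i=x_i(\xi_i-q_i)$.
Moving $t_i$ to the nearest point of $[0,1]$ does not increase
$\E|\xi_i-t_i|^p$. So \eqref{eq:main} follows from Proposition~\ref{prop:J} with
$R$ large enough, and it is strict if some $X_i$ is nondegenerate.

Any probability law on $\R$ with a finite mean is a mixture of laws that have the
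same mean and are concentrated on at most two points; see e.g.\
\cite[Lemma~14.4]{kallenberg}. Apply this to each $X_i$ and integrate over the
product of the mixing measures. This gives \eqref{eq:main} for general $X_i$'s,
again with strict inequality if some $X_i$ is nondegenerate. If $\nu=0$ and all the
$X_i$'s are constant, then the left-hand side is $0$; so the claim on strictness
holds in that case too. For an arbitrary $\nu$, restrict it to $[-R,R]$, let
$R\to\infty$, and use Fatou's lemma for convergence in distribution.

Finally, take any $\la>0$ and, for $n>\la$, let $X_i=\xi_i-\la/n$ with
$q_i=\la/n$. As $n\to\infty$,
\[
 \sum_{i=1}^n\E|X_i|^p=\la(1-\la/n)^p+n(1-\la/n)(\la/n)^p\longrightarrow\la .
\]
The sum of the $X_i$'s converges in distribution to $\Pi_\la-\la$ and has variance
at most $\la$. So its $p$th absolute moment tends to $\E|\Pi_\la-\la|^p$.
Therefore, \eqref{eq:vBE} implies $K\ge C_p$.
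\end{proof}

\begin{remark}\label{rem:lambda}
Let $\la$ be any maximizer in \eqref{eq:C}. By Lemma~\ref{lem:var},
$C_p=\E h(\Pi_\la-\la)$. Hence
\[
 1<C_p<M_p\le2^{2-p}.
\]
Lemma~\ref{lem:pair} gives $C_p-1\le e^{-2\la}\bar h(-\la)$. For $\la\ge1/2$ the
right-hand side is at most $\ep/(5e)$, which is impossible by \eqref{eq:C>}. So it
is enough to maximize over $\la\in(0,1/2)$ in \eqref{eq:C}. Also,
$C_p\ge e^{-\la}g(-\la)$ for every $\la\in(0,1)$, by \eqref{eq:ratio}. It follows
that $C_p\to2$ as $p\downarrow1$, although the best constant at $p=1$ for zero-mean
summands is $1$.
\end{remark}

\subsection{Relations with earlier results}\label{relations}

For independent summands, von Bahr and Esseen \cite{vBE} obtained the factor
$2-1/n$ and, by a Fourier argument, a smaller factor for $p$ close enough to $2$.
The case of two identically distributed summands was solved by Cox and Kemperman
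\cite{CK}. The case $n=1$ of \eqref{eq:main-intro} is a re-centering inequality,
whose best constant is given in \cite{P-recenter}. Theorem~\ref{th:main} concerns
the constant that is uniform in $n$; it does not determine the best constant for a
fixed $n$.

The closest earlier result is that of Pinelis \cite{P-vBE}, who proved for
martingale differences that
\[
 \E|X_1+\dots+X_n|^p\le\E|X_1|^p+M_p\sum_{i=2}^n\E|X_i|^p
\]
and showed that $M_p$ is optimal in this form. That is consistent with the
inequality $C_p<M_p$. In the displayed bound the first summand has the factor $1$,
so its moment may be much larger than those of the others without any loss. The
function $h(-t)$ and its maximum $M_p$ already appear in \cite{P-vBE}.

Poisson extremals for larger exponents were found by Prokhorov \cite{prokhorov},
Utev \cite{utev}, Ibragimov and Sharakhmetov \cite{IS}, and Pinelis \cite{P-Ros}.
The method of varying the L\'evy measure, and Lemma~\ref{lem:var} with it, is taken
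from \cite{P-Ros}. Limiting the support of an extremal measure by counting contact
points goes back to the theory of Tchebycheff systems \cite{KS}; we have stated it in
the gauged form developed in \cite{P-cones}. The splitting of the Poisson weights in
Lemma~\ref{lem:pair} is an instance of the extraction of a Bernoulli part, familiar
from local limit theorems \cite{mcdonald}.

\section{Illustrations and applications}\label{appls}

\subsection{Numerical values and sample means}

The following rounded values are for illustration only and were not used in the
proofs.
\[
\begin{array}{c|ccc}
 p & 1.25 & 1.5 & 1.75\\ \hline
 2^{2-p} & 1.682 & 1.414 & 1.189\\
 M_p & 1.524 & 1.307 & 1.141\\
 C_p & 1.410 & 1.188 & 1.066
\end{array}
\]
If $\bar X_n$ is the mean of $n$ independent copies of a r.v.\ $X$, then
Theorem~\ref{th:main} gives
\[
 \E|\bar X_n-\E X|^p\le C_p\,n^{1-p}\,\min_{a\in\R}\E|X-a|^p ,
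\]
and no smaller factor works for all $n$ and $X$.

\subsection{Poisson integrals and vector-valued sums}

Let $N$ be a Poisson random measure with a $\sigma$-finite intensity $\mu$, and let
$u\in L^p(\mu)$ be nonrandom. The compensated integral of $u$ is distributed as
$S_\nu$, where $\nu$ is the image of $\mu$ under $u$, restricted to
$\R\setminus\{0\}$. So the case $n=0$ of Theorem~\ref{th:main} yields

\begin{corollary}\label{cor:poisson}
$\E\big|\int u\,\d(N-\mu)\big|^p\le C_p\int|u|^p\,\d\mu$. Equality holds if $u$ is
the indicator of a set whose measure is a maximizer in \eqref{eq:C}.
\end{corollary}

Applying \eqref{eq:main-intro} pointwise and integrating, one obtains

\begin{corollary}\label{cor:vector}
Let $X_1,\dots,X_n$ be independent random vectors with finite $p$th moments in a
separable Banach space that is isometric to a subspace of an $L^p$ space. Then
\[
 \E\Big\|\sum_{i=1}^n(X_i-\E X_i)\Big\|^p\le C_p\sum_{i=1}^n\E\|X_i\|^p .
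\]
\end{corollary}

Separable Hilbert spaces are covered, since they embed isometrically into $L^p$ by
means of Gaussian r.v.'s. The constant is the best possible in every nonzero space
of this kind, as is seen by restricting to a line.

\subsection{A Bessel-type inequality for H\'ajek projections}

\begin{corollary}\label{cor:hajek}
Let $r>2$ and $p=r/(r-1)$. For any independent $\sigma$-algebras
$\mathcal A_1,\dots,\mathcal A_n$ and any r.v.\ $F$ with $\E|F|^r<\infty$,
\[
 \sum_{i=1}^n\E\big|\E(F\mid\mathcal A_i)-\E F\big|^r\le C_p^{\,r-1}\,\E|F|^r .
\]
The constant is the least one valid for all $n$, all $\mathcal A_i$'s, and all $F$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:hajek}]
Consider the operator $(X_i)\mapsto\sum_i(X_i-\E X_i)$ from the $\ell^p$-sum of the
spaces $L^p(\mathcal A_i)$ into $L^p$. By Theorem~\ref{th:main}, the supremum of
its norm over all $n$ and all independent $\mathcal A_i$'s is $C_p^{1/p}$. Its
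adjoint is $F\mapsto\big(\E(F\mid\mathcal A_i)-\E F\big)_i$ and has the same norm.
It remains to note that $r/p=r-1$.
\end{proof}

\end{document}
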